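\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=red}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\git}{\ensuremath{/\!\!/\!}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
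\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}

\title{Hilbert schemes of points on Kleinian singularities \\ via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite subgroup $\Gamma\subset\SL(2,\CC)$ and any $n\geq 1$, we give a short
proof that the reduced Hilbert scheme of $n$ points on $\CC^2/\Gamma$ is an
irreducible, normal variety with symplectic singularities, and that it has exactly
one projective symplectic resolution. The proof also identifies this variety with a
Nakajima quiver variety, but it uses none of the structure theory of quiver
varieties. That theory is replaced by one dimension estimate for almost commuting
matrices, which reduces the problem to the classical case $n=1$.
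\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite subgroup $\Gamma\subset\SL(2,\CC)$ and an integer $n\geq 1$. Put
$S\coloneqq\CC[x,y]$ and $R\coloneqq S^\Gamma$, so that
$X\coloneqq\Spec R=\CC^2/\Gamma$ is a Kleinian singularity. We consider two Hilbert
schemes. The first, $Y\coloneqq n\Gamma\text{-}\Hilb(\CC^2)$, parametrises the
$\Gamma$-invariant ideals $J\subset S$ for which $S/J\cong\CC[\Gamma]^{\oplus n}$ as
a representation. The second, $H\coloneqq\Hilb^{[n]}(X)_{\rm red}$, parametrises the
ideals $I\subset R$ of colength $n$, and is given the \emph{reduced} scheme
structure. Taking invariants defines a morphism
\begin{equation}\label{eqn:pi}
\pi\colon Y\longrightarrow H,\qquad J\longmapsto J\cap R.
\end{equation}

Zheng~\cite{Zheng17} showed that $H$ is irreducible, and
Yamagishi~\cite{Yamagishi17} showed that for $n=2$ it has a unique symplectic
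resolution. The general picture is due to Craw, Gammelgaard, Gyenge and
Szendr\H{o}i~\cite{CGGS21}. It involves the Nakajima quiver varieties
$\mathfrak{M}_\theta$ of the framed McKay quiver, both for $\theta$ in the positive
chamber $C_+$ and for the parameter $\theta_0=(-n,1,0,\dots,0)$ on its boundary; we
recall the definitions in Section~\ref{sec:count}.

\begin{thm}[\cite{CGGS21,CY26}]\label{thm:main}
The following hold for all $\Gamma$ and $n$.
\begin{enumerate}
\item[\one] The scheme $H$ is irreducible and normal. Its singularities are
symplectic, and in particular rational and Gorenstein.
\item[\two] The morphism \eqref{eqn:pi} is a projective symplectic resolution, and
every projective symplectic resolution of $H$ is isomorphic to it over $H$.
\item[\three] For $\theta\in C_+$ there are isomorphisms
$Y\cong\mathfrak{M}_\theta$ and $H\cong\mathfrak{M}_{\theta_0}$ which identify $\pi$
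with the morphism given by variation of GIT quotient.
\end{enumerate}
\end{thm}

The argument in \cite{CGGS21} compares $\mathfrak{M}_{\theta_0}$ with a moduli space
of modules over a cornered algebra. Craw and Yamagishi~\cite{CY26} record a gap in
that comparison, found by Yehao Zhou, and give another proof based on Lusztig's
generators for quiver invariants and Crawley-Boevey's decomposition
theorem~\cite{CB02}. Bertsch and Gammelgaard~\cite{BG25} carry out the comparison in
greater generality, using the cocentre of a preprojective algebra of finite type. In
this approach, the geometry of $H$ is then imported from the theory of quiver
varieties. Normality and symplectic singularities come from Bellamy and
Schedler~\cite{BS21}, who build on Crawley-Boevey's normality theorem~\cite{CB03}.
Uniqueness of the resolution is deduced in \cite{CGGS21} from the description of the
movable cone by Bellamy and Craw~\cite{BC20}.

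Our purpose is to prove Theorem~\ref{thm:main} without any of these results. We work
with a scheme $Z$ of almost commuting matrices that maps onto $H$. The main point is
the following estimate (Proposition~\ref{prop:count}): \emph{the part of $Z$ lying
over subschemes of length $k$ at the singular point has codimension at least $k$.}
It follows that $Z$ is irreducible and Cohen--Macaulay, and that neither functions
on $Z$ nor divisors on $Y$ are affected by removing the locus $k\geq 2$. Over what
remains, $\pi$ is locally the product of the minimal resolution of $X$ with a smooth
variety. Normality and uniqueness of the resolution both follow from this.

Beyond standard algebraic geometry, we quote three results: the basic properties of
Hilbert schemes of smooth surfaces, the McKay correspondence for $n=1$, and the
first fundamental theorem of invariant theory for quivers. They are stated as
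Theorems~\ref{thm:smooth}, \ref{thm:McKay} and~\ref{thm:FFT}.

Several ideas in the proof are borrowed, although we prove what we need of them.
That the moment map fibre containing $Z$ is a reduced complete intersection is a
theorem of Gan and Ginzburg~\cite{GG06}, and Lemma~\ref{lem:nilpotent} is the easy
half of Lusztig's theorem that the nilpotent variety is
Lagrangian~\cite{Lusztig91}. The use of Theorem~\ref{thm:FFT} in this problem is due
to Craw and Yamagishi~\cite{CY26}; here the trace functions are handled by the
elementary identity~\eqref{eqn:trace}. The device of proving normality of a quotient
by extending functions on a Cohen--Macaulay scheme above it is taken from
Crawley-Boevey~\cite[Corollary~7.2]{CB03}, and Nakajima and Takayama~\cite{NT17}
apply it to bow varieties in a similar way. Finally, Appendix~\ref{sec:lifting} is a
variant of an argument from \cite[Appendix~A]{CGGS21}.

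\smallskip

\noindent{\bf Notation.} Points are closed points. Write $o\in X$ for the image of
the origin, and $X^\circ\coloneqq X\setminus\{o\}$. The irreducible representations
of $\Gamma$ are $\rho_0,\dots,\rho_r$, with $\rho_0$ trivial, and
$L\coloneqq\CC x\oplus\CC y\subset S$. Note that
$L\otimes\CC[\Gamma]\cong\CC[\Gamma]^{\oplus 2}$. By a \emph{module} we mean a
finite-dimensional $\Gamma$-equivariant $S$-module.

\section{Stratifying the two Hilbert schemes}\label{sec:strata}

Every module splits as $M=M'\oplus M''$, with $M'$ supported at the origin and $M''$
supported away from it. Since $\Gamma$ acts freely on $\CC^2\setminus\{0\}$, we have
$M''\cong S\otimes_R(M'')^\Gamma$, and this is a multiple of the regular
representation. Therefore, as representations,
\begin{equation}\label{eqn:split}
M\cong\CC[\Gamma]^{\oplus n}\quad\Longrightarrow\quad
M'\cong\CC[\Gamma]^{\oplus k}\ \text{ and }\ M''\cong\CC[\Gamma]^{\oplus(n-k)},
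\quad\text{where } k=\dim(M')^\Gamma .
\end{equation}
For $0\leq k\leq n$, let $H_k\subset H$ be the locus of subschemes whose length at
$o$ is $k$, and put $Y_k\coloneqq\pi^{-1}(H_k)$. Each union $H_0\cup\dots\cup H_k$
is open. By descent along $\CC^2\setminus\{0\}\to X^\circ$, the morphism $\pi$
restricts to an isomorphism $Y_0\cong H_0=\Hilb^{[n]}(X^\circ)$.

\begin{thm}[\cite{Fogarty68,Fogarty73,Beauville83}]\label{thm:smooth}
Let $\Sigma$ be a smooth, connected, quasi-projective surface. Then
$\Hilb^{[m]}(\Sigma)$ is smooth, irreducible of dimension $2m$, and projective over
$\Sym^m(\Sigma)$. For $m\geq 2$, the non-reduced subschemes form an irreducible
divisor. A symplectic form on $\Sigma$ canonically induces one on
$\Hilb^{[m]}(\Sigma)$.
\end{thm}

The scheme $Y$ is open and closed in the fixed locus of the symplectic action of
$\Gamma$ on $\Hilb^{[n|\Gamma|]}(\CC^2)$, so it is smooth and symplectic. The
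morphism $\pi$ is projective, because by \eqref{eqn:split} the projective morphism
$Y\to\Sym^{n|\Gamma|}(\CC^2)$ factors through $Y\to H\to\Sym^n(X)$.

For $0\leq a\leq r$, let $\cR_a$ be the vector bundle on $Y$ with fibres
$\Hom_\Gamma(\rho_a,S/J)$, and put $\cL_a\coloneqq\det\cR_a$. As $\cR_a$ is a
quotient of $\Hom_\Gamma(\rho_a,S)\otimes_\CC\cO_Y$, each $\cL_a$ is globally
generated. The bundles $\cR_0$ and $\cL_0$ are pulled back from $H$.

\begin{thm}[\cite{GSV83,IN99,KV00}]\label{thm:McKay}
For $n=1$, the morphism $\pi$ is the minimal resolution of $X$. Its exceptional
curves can be labelled $C_1,\dots,C_r$ so that, for $1\leq a,b\leq r$, the degree of
$\cL_a$ on $C_b$ is $1$ if $a=b$ and $0$ otherwise.
\end{thm}

Return to arbitrary $n$, and let $C$ be the reduced fibre of the minimal resolution
over $o$. Taking unions of disjoint subschemes gives bijective morphisms
\begin{equation}\label{eqn:stratum1}
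\Hilb^{[n-1]}(X^\circ)\longrightarrow H_1
\qquad\text{and}\qquad
C\times\Hilb^{[n-1]}(X^\circ)\longrightarrow Y_1 .
\end{equation}

\begin{lem}\label{lem:open}
The open subset $H_0\cup H_1$ of $H$ is normal.
\end{lem}

\begin{proof}
The subset $H_0$ is smooth. The connected components of a finite subscheme deform
independently, so at each point of $H_1$ the Hilbert scheme is \'etale locally
isomorphic to the normal variety $X\times\Hilb^{[n-1]}(X^\circ)$.
\end{proof}

\section{Counting dimensions in the moment map fibre}\label{sec:count}

Let $V\coloneqq\CC[\Gamma]^{\oplus n}=\bigoplus_a\rho_a\otimes V_a$, and let
$e\colon V\to V_0=V^\Gamma$ be the averaging projection. Let
$G\coloneqq\prod_a\GL(V_a)$ be the group of $\Gamma$-equivariant automorphisms of
$V$, with Lie algebra $\mathfrak{g}$. Define
\[
E\coloneqq\Hom_\Gamma(L\otimes V,V)
\qquad\text{and}\qquad
\MM\coloneqq E\oplus V_0\oplus V_0^* .
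\]
We write $B\in E$ as the pair $(B_1,B_2)$ of endomorphisms of $V$ given by $x$ and
$y$, and we regard elements of $V_0^*$ as $\Gamma$-invariant linear forms on $V$.
Since $L\otimes V\cong V^{\oplus 2}$, we have $\dim E=2\dim G$.

As $\Gamma\subset\SL(2,\CC)$, the commutator $[B_1,B_2]$ lies in $\mathfrak{g}$, and
$E$ is the fixed subspace for an action of $\Gamma$ on $\End(V)^{\oplus 2}$ that
preserves the symplectic form $\omega(B,B')\coloneqq\tr(B_1B_2'-B_2B_1')$. Hence
$\omega$ is non-degenerate on $E$. For $\xi\in\mathfrak{g}$ we have
\begin{equation}\label{eqn:moment}
\omega([\xi,B],B')=\tr\big(\xi\,([B_1,B_2']+[B_1',B_2])\big),
\end{equation}
which says that the commutator is a moment map for the action of $G$ on $E$. The
moment map on $\MM$ is
\[
\mu\colon\MM\longrightarrow\mathfrak{g},\qquad (B,i,j)\longmapsto[B_1,B_2]+ij .
\]
Consider the vectors $wi$, where $w$ runs over all words in $B_1,B_2$. Their span is
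$\Gamma$-stable. We define open subschemes
\[
Z^{\rm s}\subseteq Z\subseteq\mu^{-1}(0)
\]
of the scheme-theoretic fibre by requiring this span to equal $V$, respectively to
contain $V_0$. The second condition is open because it says that the vectors $ewi$
span $V_0$.

Under the usual dictionary \cite{CBH98,Kuznetsov07}, the space $E$ consists of the
representations of the McKay quiver on the spaces $V_a$, the pair $(i,j)$ gives the
arrows from and to a one-dimensional space at a framing vertex $\infty$, and $\mu=0$
is the preprojective relation. For $\theta=(t_\infty,t_0,\dots,t_r)\in\QQ^{r+2}$
with $t_\infty+\sum_a t_a\dim V_a=0$, the quiver variety is
$\mathfrak{M}_\theta\coloneqq(\mu^{-1}(0)\git_\theta G)_{\rm red}$. The chamber
$C_+$ is given by $t_0,\dots,t_r>0$. A representation is $\theta$-semistable when
$\theta$ is non-negative on the dimension vector of every subrepresentation
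\cite{King94}. Thus the semistable locus is $Z^{\rm s}$ for $\theta\in C_+$, and $Z$
for $\theta=\theta_0$. We need this dictionary only for
Theorem~\ref{thm:main}\three\ and to apply Theorem~\ref{thm:FFT}.

The following observation goes back to Nakajima~\cite[Chapter~2]{Nakajima99}.

\begin{lem}\label{lem:j}
Every point $(B,i,j)$ of $Z$ satisfies $j=0$.
\end{lem}

\begin{proof}
It suffices to show that $jwi=0$ for every word $w$, and we use induction on the
length $m\geq 0$ of $w$. Exchanging two adjacent, distinct letters changes $jwi$ by
$\pm(jw'i)(jw''i)$ for shorter words $w',w''$, and this vanishes. So $jwi$ depends
only on how often each letter occurs in $w$. For $A=B_1+tB_2$ we have
$jA^mi=-\tr(A^m[A,B_2])=0$. The coefficient of $t^l$ gives
$\binom{m}{l}\,jB_1^{m-l}B_2^l\,i=0$, as required.
\end{proof}

A point of $Z$ is therefore a module structure on $V$ together with a generator $i$
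of the $R$-module $V_0$. This gives a $G$-invariant morphism
\[
p\colon Z_{\rm red}\longrightarrow H,\qquad (B,i,0)\longmapsto\Ann_R(i),
\]
and we put $Z_k\coloneqq p^{-1}(H_k)$.

At a point of $Z^{\rm s}$, any $\xi\in\mathfrak{g}$ that commutes with $B$ and kills
$i$ is zero. The moment map is thus a submersion there, and $Z^{\rm s}$ is smooth.
To give a point of $Z^{\rm s}$ is to give an ideal $J=\Ann_S(i)$ in $Y$ and an
isomorphism of representations $S/J\cong V$. So $Z^{\rm s}$ is the principal
$G$-bundle $q\colon Z^{\rm s}\to Y$ of frames of the bundles $\cR_a$, and
$\pi\circ q=p$ on $Z^{\rm s}$. A module supported away from the origin is generated
by its invariants, so $Z_0=q^{-1}(Y_0)$. As $G$ is connected, we conclude that
\begin{equation}\label{eqn:Z0}
Z_0\text{ is a smooth, irreducible open subscheme of }Z
\text{ of dimension }\dim G+2n .
\end{equation}
At the other extreme are the modules supported at the origin.

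\begin{lem}\label{lem:nilpotent}
The variety $\Lambda\subset E$ of commuting nilpotent pairs has dimension at most
$\dim G$.
\end{lem}

\begin{proof}
Say that $B$ \emph{lowers} a flag in $V$ if $B_1$ and $B_2$ map each non-zero step
into the next smaller one. Every $B\in\Lambda$ lowers a $\Gamma$-stable flag, namely
the one formed by the subspaces $(x,y)^lV$. There are finitely many $G$-orbits of
$\Gamma$-stable flags. Hence $\Lambda$ is a finite union of sets $G\cdot N$, where
$N\subset\Lambda$ is a smooth, locally closed subvariety whose points all lower the
same flag.

The differential of the action map $G\times N\to E$ at $(1,B)$ has image
$[\mathfrak{g},B]+T_BN$. This space is killed by the differential of the commutator,
so it is $\omega$-orthogonal to $[\mathfrak{g},B]$ by \eqref{eqn:moment}. Moreover,
$\omega$ vanishes on $T_BN$, because a product of two operators that lower the same
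flag has trace zero. The image is therefore isotropic. By equivariance, the
differential has rank at most $\frac12\dim E=\dim G$ everywhere, and generic
smoothness gives $\dim G\cdot N\leq\dim G$.
\end{proof}

\begin{prop}\label{prop:count}
The scheme $Z$ is reduced, irreducible and Cohen--Macaulay of dimension $\dim G+2n$,
and $Z_k$ has codimension at least $k$ in $Z$.
\end{prop}

\begin{proof}
Write $G(m)$, $\Lambda(m)$ and $Z_0(m)$ for the objects defined with $m$ in place of
$n$. By \eqref{eqn:split}, each point of $Z_k$ is $G$-conjugate to the direct sum of
a pair $(B',i')\in\Lambda(k)\times\CC^k$ and a point of $Z_0(n-k)$. The set $P$ of
these direct sums is stable under the subgroup $K\coloneqq G(k)\times G(n-k)$ of
$G$. By Lemma~\ref{lem:nilpotent} and \eqref{eqn:Z0}, we have
$\dim P\leq\dim K+k+2(n-k)$. Hence
\[
\dim Z_k\leq\dim(G\times^KP)\leq\dim G+2n-k .
\]
On the other hand, $Z$ is cut out by $\dim G$ equations in an open subset of $\MM$,
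and $\dim\MM=2\dim G+2n$. Every component of $Z$ thus has dimension at least
$\dim G+2n$, and so meets $Z_0$. By \eqref{eqn:Z0}, the scheme $Z$ is irreducible,
generically reduced, and a local complete intersection. In particular it is
Cohen--Macaulay, and therefore reduced.
\end{proof}

We also need to know that $p$ is surjective. This is
Proposition~\ref{prop:lifting}, whose short proof is independent of the dimension
count and is given in Appendix~\ref{sec:lifting}.

\begin{cor}\label{cor:irreducible}
The schemes $Y$ and $H$ are irreducible of dimension $2n$, and $\pi$ is surjective
and birational. The complements of $Y_0\cup Y_1$ in $Y$ and of $H_0$ in $H$ have
codimension at least two.
\end{cor}

\begin{proof}
Both $Y=q(Z^{\rm s})$ and $H=p(Z)$ are irreducible by Proposition~\ref{prop:count}.
The projective morphism $\pi$ is an isomorphism over $H_0$, so it is birational and
surjective. Since $q^{-1}(Y_k)\subset Z_k$, we get
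$\dim H_k\leq\dim Y_k\leq 2n-k$. Finally, $\dim H_1=2n-2$ by \eqref{eqn:stratum1}.
\end{proof}

\section{Recovering the Hilbert scheme from invariant functions}\label{sec:invariants}

We now show that $H$ is the quotient of $Z$ by $G$, using the first fundamental
theorem in the following form.

\begin{thm}[{\cite[Theorem~1.3]{Lusztig98}; see also \cite[Theorem~2.2]{CY23}}]
\label{thm:FFT}
Consider the space of representations of a finite quiver on fixed vector spaces
$V_a$, and let $F$ be a set of vertices. The algebra of polynomial functions
invariant under $\prod_{a\notin F}\GL(V_a)$ is generated by the traces of the maps
along cycles, together with the matrix entries of the maps along paths that start
and end in $F$.
\end{thm}

In our situation the traces can be computed by hand. For $h\in S$, let
$\bar h\in R$ be its average over $\Gamma$.

\begin{lem}\label{lem:trace}
Give $V$ the module structure defined by a point $z\in Z$, and let $I=p(z)$. For
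$\gamma\in\Gamma$ and $h\in S$,
\begin{equation}\label{eqn:trace}
\tr_V(\gamma h)=
\begin{cases}
|\Gamma|\,\tr_{R/I}(\bar h) & \text{if }\gamma=1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Both sides are sums over the support of $R/I$. Take a point of $X$ at which $R/I$
has length $k$, and consider the summand of $V$ supported over it. If the point is
$o$, then this summand is $\CC[\Gamma]^{\oplus k}$ by \eqref{eqn:split}, and
$h-h(0)$ lowers a $\Gamma$-stable flag in it. The trace of $\gamma h$ is then
$k\,h(0)\tr_{\CC[\Gamma]}(\gamma)$, as claimed. Otherwise the point is a free orbit
$O$, and the summand is a direct sum of $k$-dimensional $S$-modules, one supported
at each $c\in O$. An element $\gamma\neq 1$ moves every one of them, so $\gamma h$
has trace zero, while $h$ has trace $k\sum_{c\in O}h(c)=|\Gamma|\,k\,\bar h(O)$.
\end{proof}

For $f=(f_1,\dots,f_n)\in R^n$, let $U_f\subset H$ be the open set of ideals $I$
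such that $f$ is a basis of $R/I$. These are the standard affine charts of the
Hilbert scheme, and they cover $H$. With respect to the basis $f$, the coordinates
of $1\in R/I$ and the matrix entries of multiplication by any element of $R$ are
regular functions on $U_f$.

\begin{prop}\label{prop:quotient}
For each chart $U=U_f$, the scheme $p^{-1}(U)$ is affine and
$p^*\colon\cO(U)\to\cO(p^{-1}(U))^G$ is an isomorphism. That is, $p\colon Z\to H$ is
a good quotient by $G$.
\end{prop}

\begin{proof}
Define $f_l(B)$ for all $B\in E$ by writing $x$ before $y$ in each monomial. Then
$p^{-1}(U)$ is the locus in $\mu^{-1}(0)$ where the determinant of the $n$ vectors
$ef_l(B)i\in V_0$ is non-zero, so it is affine. The map $p^*$ is injective because
$p$ is surjective and $H$ is reduced.

Fix a basis $u_1,\dots,u_n$ of $V_0$, and let $W\subset\MM$ be the closed reduced
subscheme defined by $\mu=0$ and $ef_l(B)i=u_l$ for $1\leq l\leq n$. It is stable
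under $G'\coloneqq\prod_{a\neq 0}\GL(V_a)$, and $G\cdot W=p^{-1}(U)$. At a point of
$W$ over $I$, the isomorphism $R/I\cong V_0$ sends $1$ to $i$ and $f_l$ to $u_l$.

Let $\phi\in\cO(p^{-1}(U))^G$. Since $Z$ is reduced and $G\cdot W=p^{-1}(U)$, it is
enough to show that $\phi|_W$ is pulled back from $U$. As $G'$ is reductive,
$\phi|_W$ extends to a $G'$-invariant polynomial on $\MM$. The group $G'$ acts
trivially on $V_0\oplus V_0^*$. By Theorem~\ref{thm:FFT}, applied to $E$ with
$F=\{0\}$, we need only consider the coordinates of $i$ and $j$, the matrix entries
along paths from $0$ to $0$, and the traces along cycles.

On $W$ we have $j=0$, and the coordinates of $i$ are those of $1\in R/I$. For the
other generators, choose bases of the $\rho_a$. This splits $V$ into copies of the
spaces $V_a$, and we identify $V_a$ with its first copy. The map along an arrow is a
fixed linear combination of blocks of $B_1$ and $B_2$. Since
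$\CC[\Gamma]=\prod_a\End(\rho_a)$, its extension by zero to $V$ is a fixed linear
combination of operators $\gamma B_1\gamma'$ and $\gamma B_2\gamma'$ with
$\gamma,\gamma'\in\Gamma$. At points of $W$, where $V$ is a module, the map along a
path is therefore $\sum_\gamma\gamma h_\gamma$ for some $h_\gamma\in S$ that depend
only on the path. Its trace is pulled back from $U$ by Lemma~\ref{lem:trace}. If the
path goes from $0$ to $0$, then it acts on $V_0\cong R/I$ as
$e\sum_\gamma\gamma h_\gamma$. This is multiplication by
$\sum_\gamma\bar h_\gamma\in R$, so its matrix entries are pulled back from $U$ as
well.
\end{proof}

\section{Singularities and resolutions of the Hilbert scheme}\label{sec:main}

We can now pass from the open set $H_0\cup H_1$ to the whole of $H$, first for
functions and then for divisors. Recall from Beauville~\cite{Beauville00} that a
normal variety has \emph{symplectic singularities} if its smooth locus carries a
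symplectic form whose pullback to one (equivalently, every) resolution extends to a
regular $2$-form. The resolution is \emph{symplectic} if the extension is
non-degenerate. Symplectic singularities are rational and Gorenstein
\cite[Proposition~1.3]{Beauville00}, and symplectic resolutions are crepant.

\begin{prop}\label{prop:normal}
The variety $H$ is normal with symplectic singularities, and $\pi$ is a projective
symplectic resolution.
\end{prop}

\begin{proof}
Let $U=U_f$ be a non-empty chart, and let $\phi$ be a rational function on $H$ that
is integral over $\cO(U)$. By Lemma~\ref{lem:open}, it is regular on
$U\cap(H_0\cup H_1)$. So $p^*\phi$ is regular on $p^{-1}(U)$ away from
$\bigcup_{k\geq 2}Z_k$. By Proposition~\ref{prop:count}, this closed subset has
codimension at least two in the Cohen--Macaulay variety $Z$, so $p^*\phi$ is regular
on all of $p^{-1}(U)$. It is $G$-invariant, and Proposition~\ref{prop:quotient}
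gives $\phi\in\cO(U)$. Thus $H$ is normal.

Restrict the symplectic form of $Y$ to $Y_0\cong H_0$. The complement of $H_0$ has
codimension at least two by Corollary~\ref{cor:irreducible}, so this form extends to
a closed $2$-form on the smooth locus of $H$. The extension is non-degenerate,
because its top power vanishes on no divisor. Its pullback under $\pi$ agrees on
$Y_0$ with the symplectic form of $Y$, which proves the remaining statements.
\end{proof}

For $1\leq b\leq r$, let $D_b\subset Y$ be the closure of the image of
$C_b\times\Hilb^{[n-1]}(X^\circ)$ under \eqref{eqn:stratum1}. By
Corollary~\ref{cor:irreducible}, these are the only prime divisors of $Y$ that do
not meet $Y_0$.

\begin{lem}\label{lem:free}
Let $A$ be an effective divisor on $Y$ that contains none of $D_1,\dots,D_r$. Then
$\cO_Y(mA)$ is globally generated relative to $\pi$ for some $m>0$.
\end{lem}

\begin{proof}
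Let $Y^*\subset Y_0\cong\Hilb^{[n]}(X^\circ)$ be the locus of reduced subschemes. It
is the quotient of an open subset of $\CC^{2n}$ by a free action of
$\Gamma^n\rtimes\mathfrak{S}_n$, so $\Pic(Y^*)$ is torsion. Hence
$\Pic(Y)_\QQ$ is spanned by the prime divisors outside $Y^*$. By
Theorem~\ref{thm:smooth}, these are $D_1,\dots,D_r$ and, if $n\geq 2$, the closure
$D_0$ of $Y_0\setminus Y^*$. The discriminant of the bundle of algebras $\cR_0$ is a
section of $\cL_0^{-2}$ that vanishes exactly where the fibre $R/I$ is non-reduced.
For $n\geq 2$, its divisor is thus a positive multiple of $D_0$. In all cases,
$\Pic(Y)_\QQ/\QQ\cL_0$ has dimension at most $r$.

For $\zeta\in\Hilb^{[n-1]}(X^\circ)$, pull back along the map
$C_b\times\{\zeta\}\to Y$. The bundle $\cR_a$ becomes the direct sum of a trivial
bundle and the corresponding bundle for $n=1$. So $\cL_0$ has degree zero on these
curves, and $\cL_1,\dots,\cL_r$ have the degrees given in Theorem~\ref{thm:McKay}.
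It follows that $\cL_1,\dots,\cL_r$ form a basis of $\Pic(Y)_\QQ/\QQ\cL_0$, and
hence
\[
\cO_Y(mA)\cong\cL_0^{m_0}\otimes\cL_1^{m_1}\otimes\dots\otimes\cL_r^{m_r}
\]
for some integers $m>0$ and $m_0,\dots,m_r$. For $b\geq 1$, the integer $m_b$ is the
degree of $mA$ on $C_b\times\{\zeta\}$. Since $A$ does not contain $D_b$, it does
not contain this curve for general $\zeta$, so $m_b\geq 0$. The result follows,
because $\cL_1,\dots,\cL_r$ are globally generated and $\cL_0$ is pulled back
from $H$.
\end{proof}

\begin{prop}\label{prop:unique}
Every projective crepant resolution $\pi'\colon Y'\to H$ is isomorphic to $\pi$
over $H$.
\end{prop}

\begin{proof}
Let $\psi\colon Y\dashrightarrow Y'$ be the induced birational map, and choose a
common resolution $\widehat Y$. As $\pi$ and $\pi'$ are crepant, the morphisms from
$\widehat Y$ to $Y$ and to $Y'$ have the same Jacobian divisor, and so the same
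exceptional locus. Thus $\psi$ is an isomorphism in codimension one.

Let $A'$ be a general hyperplane section of the quasi-projective variety $Y'$. Its
strict transform $A$ on $Y$ contains none of $D_1,\dots,D_r$, so we may choose $m$
as in Lemma~\ref{lem:free}. Over an affine open set $U\subset H$, the map $\psi$
identifies the sections of $\cO_{Y'}(mA')$ with those of $\cO_Y(mA)$. The former
embed $\pi'^{-1}(U)$ as a closed subscheme of a projective space over $U$, and the
latter have no common zero. Hence $\psi$ is a morphism. It is proper and birational,
contracts no divisor, and has smooth target, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts \one\ and \two\ are contained in Corollary~\ref{cor:irreducible} and
Propositions~\ref{prop:normal} and~\ref{prop:unique}. For \three, the varieties
$\mathfrak{M}_\theta$ and $\mathfrak{M}_{\theta_0}$ are the good quotients of the
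reduced schemes $Z^{\rm s}$ and $Z$, and variation of GIT quotient is the morphism
induced by the inclusion $Z^{\rm s}\subset Z$. These quotients are
$q\colon Z^{\rm s}\to Y$ and, by Proposition~\ref{prop:quotient}, $p\colon Z\to H$.
The induced morphism is $\pi$, because $\pi\circ q=p$ on $Z^{\rm s}$.
\end{proof}

\begin{remark}
As in \cite{CGGS21}, the theorem concerns the reduced scheme structure. Craw and
Yamagishi~\cite{CY26} prove that $\Hilb^{[n]}(X)$ is itself reduced for $n\leq 7$;
the argument above does not decide this for general $n$. We have also not considered
the moduli spaces that \cite{CGGS21} attaches to the other faces of
$\overline{C_+}$, which are not needed for Theorem~\ref{thm:main}.
\end{remark}

\appendix

\section{Lifting ideals to equivariant modules}\label{sec:lifting}

This appendix supplies the surjectivity statement used from
Corollary~\ref{cor:irreducible} onwards. Inequality \eqref{eqn:subharmonic} appears
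in \cite[Appendix~A]{CGGS21}, where it is traced back to
Crawley-Boevey~\cite[Lemma~7.2]{CB01}. We finish with a maximum principle in place
of the positivity of inverse Cartan matrices.

\begin{prop}\label{prop:lifting}
Every ideal $I\subset R$ of colength $n$ lies in the image of $p$.
\end{prop}

\begin{proof}
The ideal $IS$ has finite colength, and averaging shows that $IS\cap R=I$. Choose
$J$ maximal among the $\Gamma$-invariant ideals of $S$ with $J\cap R=I$, and put
$M\coloneqq S/J$, so that $M^\Gamma=R/I$. Let $v_a$ be the multiplicity of $\rho_a$
in $M$, and put $d_a\coloneqq\dim\rho_a$. We claim that $v_a\leq nd_a$ for all $a$.

Since $\Gamma\subset\SL(2,\CC)$, the Koszul complex
\[
M\xrightarrow{\ \alpha\ }L\otimes M\xrightarrow{\ \beta\ }M,\qquad
\alpha(m)=x\otimes ym-y\otimes xm,\quad\beta(\ell\otimes m)=\ell m,
\]
is $\Gamma$-equivariant. The cokernel of $\beta$ is spanned by the invariant element
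$1$. Any subrepresentation of $\ker\alpha$ is killed by $x$ and $y$, so it is an
ideal of $M$. By maximality of $J$, therefore, $\ker\alpha$ contains no $\rho_a$
with $a\neq 0$. Thus on the $\rho_a$-isotypic components for $a\neq 0$, the map
$\alpha$ is injective and $\beta$ is surjective. Writing $c_{ab}$ for the
multiplicity of $\rho_a$ in $L\otimes\rho_b$, we obtain
\begin{equation}\label{eqn:subharmonic}
2v_a\leq\sum_b c_{ab}v_b\qquad\text{for }a\neq 0 .
\end{equation}
We also have $2d_a=\sum_bc_{ab}d_b$, because
$L\otimes\CC[\Gamma]\cong\CC[\Gamma]^{\oplus 2}$. So for $a\neq 0$, the ratio
$v_a/d_a$ is at most the average of the ratios $v_b/d_b$ with weights
$c_{ab}d_b/(2d_a)$. If the largest ratio is attained at some $a\neq 0$, it is
therefore attained at every neighbour of $a$ in the McKay graph. This graph is
connected since $L$ is faithful, so the largest ratio is $v_0/d_0=n$. This proves
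the claim.

Now add to $M$ the representation $\bigoplus_{a\neq 0}\rho_a^{\oplus(nd_a-v_a)}$,
with $x$ and $y$ acting as zero. The resulting module is isomorphic to $V$ as a
representation, and its invariant part is $R/I$. Taking $i=1\in R/I$ gives a point
of $Z$ over $I$.
\end{proof}

\end{document}
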